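\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}

\title{The eighteen semisimple root systems of balanced holomorphic vertex operator algebras of central charge $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

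\begin{document}
\maketitle

\begin{abstract}
We complete the Schellekens-type list of Ampagouni, Mason and Mertens: exactly $18$ semisimple root systems belong to balanced holomorphic vertex operator algebras (VOAs) with $c=32$. We construct VOAs with root systems $D_{4,8}^2$, $C_{4,4}^2$ and $F_{4,4}^2$, and we exclude the other $39$ root systems that were undecided.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{MSC (2020):} 17B69, 17B22, 18M20}}

\section{Introduction}

The weight one space of a strongly regular VOA is a reductive Lie algebra, and each of its simple ideals has a level. For holomorphic VOAs of central charge $24$, the possible root systems with levels were listed by Schellekens \cite{S} (see also \cite{EMS}). In each of them the ratio $h^\vee/k$ of dual Coxeter number to level is the same for all simple components. At $c=32$ this symmetry usually fails, and the lattice theories alone number more than $10^9$ \cite{King}.

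\medskip
Ampagouni, Mason and Mertens \cite{AMM} recover a finite problem of manageable size by imposing the symmetry as a hypothesis, which they call \emph{balance}. They find $449$ semisimple balanced root systems with $c=32$. Of these, $15$ belong to lattice theories or to their $\ZZ_2$-orbifolds (DGM orbifolds \cite{DGM}), and $392$ are excluded by computer. This leaves $42$ open cases. For $38$ root systems, all of dimension less than $56$, the computations could not be finished, which is why the list in their main theorem assumes $\dim V_1\geq56$. The other four,
$$C_{4,4}^2,\qquad D_{4,8}^2,\qquad F_{4,4}^2,\qquad A_{1,1}^{12}A_{3,2}^4,$$
pass all their tests, and it is suggested in \cite{AMM} that all four occur.

\medskip
In this paper we decide all $42$ cases. Throughout, a holomorphic VOA is understood to be strongly regular.

\begin{thm}\label{main}
A nonempty semisimple root system is the root system of a balanced holomorphic VOA with $c=32$ if and only if it is one of the following eighteen:
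\begin{align*}
&(a)\ \ A_{1,1}^{32},\ A_{2,1}^{16},\ A_{4,1}^8,\ A_{8,1}^4,\ A_{16,1}^2,\ D_{4,1}^8,\ D_{8,1}^4,\ D_{16,1}^2,\ D_{32,1},\ D_{16,1}E_{8,1}^2,\ E_{8,1}^4;\\
&(b)\ \ A_{1,4}^{16},\ B_{2,2}^8,\ B_{4,2}^4,\ B_{8,2}^2;\\
&(c)\ \ D_{4,8}^2,\ C_{4,4}^2,\ F_{4,4}^2.
\end{align*}
\end{thm}

Thus the hypothesis on $\dim V_1$ is removed, the candidate $A_{1,1}^{12}A_{3,2}^4$ does not occur, and every remaining entry does. The bound $\dim V_1\geq32$ of \cite{AMM} improves to the sharp bound $\dim V_1\geq48$. Our own arguments need no computer. However, the ``only if'' statement uses the enumeration and the $392$ exclusions of \cite{AMM}, which we quote in Theorem \ref{AMMthm} and have not recomputed.

\medskip
The last entry of (c) has a consequence for modular categories.

\begin{cor}\label{corF4}
The module category of $L_{\widehat F_4}(4,0)$ is braided equivalent to its reverse, and its class in the Witt group has order $2$.
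\end{cor}

The exceptional symmetries of the fusion ring of $F_{4,4}$ are in \cite{G1}. The Witt class of $D_{4,8}$ was shown to have order $2$ by Rowell, Ruan and Wang \cite{RRW}.

\medskip
Here is an outline of the proof, with the origins of its ingredients. The lattice theory of type $D_{32,1}$ contains $D_{4,8}^2$ conformally, and it is glued from two halves of central charge $16$ by level-rank duality. Composing this duality with triality is a known source of exceptional modular invariants at level $8$ \cite{Ve}. We show that for $D_{4,8}$ the two symmetries act on a Fano plane whose points and lines are modules. The geometry of this plane supplies a second gluing that creates no new states of weight one, and this realizes $D_{4,8}^2$.

We then split the resulting VOA into a lattice theory of rank $8$ and its commutant, and reassemble it along an isometry of the discriminant form. This is the method of H\"ohn \cite{H}, under which $D_{4,12}A_{2,6}$ and $F_{4,6}A_{2,2}$ are related at $c=24$. Two explicit isometries give $C_{4,4}^2$ and $F_{4,4}^2$.

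For the exclusions we use the Galois symmetry of Coste and Gannon \cite{CG} in $33$ cases, the Witt group of \cite{DMNO,DNO} in five cases, and a binary code in the last case. We make no claim about the number of VOAs with a given root system.

\medskip
Section \ref{Sback} collects the results that we quote. Section \ref{SD4} constructs $D_{4,8}^2$, and Section \ref{SCF} constructs $C_{4,4}^2$ and $F_{4,4}^2$. Section \ref{Stests} contains the exclusions and finishes the proof of Theorem \ref{main}. The Appendix records which argument excludes which root system.

\section{Balanced root systems and holomorphic VOAs}\label{Sback}

\subsection{Balanced root systems}

Let $\Phi=\Phi_{1,k_1}\cdots\Phi_{n,k_n}$ be a semisimple root system with levels. Write $\mathfrak g_i$ for the simple Lie algebra of type $\Phi_i$, and $\ell_i$, $d_i$, $h_i^\vee$ for its rank, dimension and dual Coxeter number. Long roots have norm $2$. Put
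$$\kappa_i=k_i+h_i^\vee,\qquad d=\sum_i d_i,\qquad U_\Phi=\bigotimes_iL_{\widehat{\mathfrak g}_i}(k_i,0),\qquad \cC(\Phi)=\Rep U_\Phi .$$
The simple $U_\Phi$-module of highest weight $\lambda$ is denoted by $U(\lambda)$, and its conformal weight by $h_\lambda$.

\medskip
The root system $\Phi$ is \emph{balanced} with $c=32$ if $h_i^\vee/k_i=(d-32)/32$ for all $i$. In that case $U_\Phi$ has central charge $32$. We say that $\Phi$ is \emph{realized} if it is the root system of a holomorphic VOA with $c=32$.

\begin{thm}[Ampagouni--Mason--Mertens \cite{AMM}]\label{AMMthm}
Let $\Phi$ be a semisimple balanced root system with $c=32$.
\begin{enumerate}
\item[(i)] If $V$ realizes $\Phi$, then $V$ and $\langle V_1\rangle=U_\Phi$ have the same Virasoro vector, and $\dim V_2=248d+139504$.
\item[(ii)] If $\Phi$ is realized, then it is one of the $18$ root systems of Theorem \ref{main} or one of the $39$ root systems in our Appendix.
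\item[(iii)] The root systems in (a) and (b) of Theorem \ref{main} are realized, by lattice theories and DGM orbifolds respectively.
\end{enumerate}
\end{thm}

The $57$ root systems in (ii) are those not marked X in \cite[Appendix A]{AMM}. Part (iii) rests on Kervaire's classification \cite{Ke}.

\subsection{Extensions and the Witt group}\label{SSWitt}

A holomorphic conformal extension $V=\bigoplus_\lambda m_\lambda U(\lambda)$ of $U_\Phi$ is a Lagrangian algebra in $\cC(\Phi)$. Its multiplicities satisfy $m_0=1$ and
\begin{equation}\label{Sinv}
\sum_\lambda m_\lambda S_{\lambda\mu}=m_\mu ,
\end{equation}
where $S$ is the unitary $S$-matrix of $U_\Phi$ (see \cite{KO} or \cite[(1.1)]{G2}).

\medskip
We write $[\cC]$ for the Witt class of a modular category $\cC$. Recall that $\cC$ is \emph{completely anisotropic} if it has no nontrivial connected \'etale algebra. Dimensions are Frobenius--Perron dimensions. We use the following facts.
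\begin{enumerate}
\item[(W1)] Conformal extensions preserve the Witt class. In particular $[\cC(\Phi)]=1$ if $\Phi$ is balanced and realized \cite{DMNO}.
\item[(W2)] If $[\cC]=[\mathcal A]$ with $\mathcal A$ completely anisotropic, then $\mathcal A$ is the category of local modules of a connected \'etale algebra $A$ in $\cC$. Hence $\dim\cC/\dim\mathcal A=(\dim A)^2$ is an algebraic integer \cite[Corollary 3.32, Theorem 5.13]{DMNO}.
\item[(W3)] The Witt group of discriminant forms embeds in the Witt group of categories. It is the direct sum of its $p$-parts, and the $3$-part is cyclic of order $4$, generated by $[\cC(A_{2,1})]$ \cite[Section 5.3]{DMNO}.
\item[(W4)] The class $[\cC(A_{1,16})]$ has infinite order \cite[Section 5.5, Theorem 5.21]{DNO}.
\item[(W5)] Every Deligne power of the Fibonacci category $\cF=\cC(G_{2,1})$ is completely anisotropic \cite{BD}.
\end{enumerate}

\subsection{Two gluing constructions}

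The first construction combines \cite[Main Theorem 3, Corollary 1.1]{CKM} with the dimension formula in \cite[Lemma 3.5, Theorem 3.6]{DNO}.

\begin{prop}\label{glue}
Let $E$ be a simple strongly regular VOA whose simple modules other than $E$ have positive conformal weight. For every braid-reversing autoequivalence $\psi$ of $\Rep E$, the sum over all simple $E$-modules
$$V(\psi)=\bigoplus_XX^*\otimes\psi(X)$$
is a holomorphic VOA. Conversely, every holomorphic conformal extension of $E\otimes E$ in which each factor is the commutant of the other has this form.
\end{prop}

The second is taken from \cite{H} and \cite[Section 4]{HM}.

\begin{prop}\label{coset}
Let $V$ be holomorphic, let $\fh$ be a Cartan subalgebra of $V_1$, and let $W$ be the commutant of $\langle\fh\rangle$. Then $W$ is strongly regular with $W_1=0$, the commutant of $W$ is a lattice theory $V_L$ with $L$ spanning $\fh$, and
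$$V=\bigoplus_{\gamma\in L^*/L}V_{\gamma+L}\otimes W(\gamma).$$
The $W(\gamma)$ are the distinct simple $W$-modules. The category $\Rep W$ is pointed with quadratic form $-q$, where $q$ is the discriminant form of $L$.
\end{prop}

Consequently, for each isometry $g$ of $(L^*/L,q)$ there is a simple current extension
\begin{equation}\label{Vg}
V^{(g)}=\bigoplus_{\gamma\in L^*/L}V_{\gamma+L}\otimes W(g\gamma)
\end{equation}
of $V_L\otimes W$ along a self-dual isotropic subgroup. If all $W(\gamma)$ have nonnegative conformal weight, then $V^{(g)}$ is of CFT type, and so it is a holomorphic VOA of the same central charge as $V$ (cf.\ \cite{EMS,HM}).

\section{The root system $D_{4,8}^2$}\label{SD4}

\subsection{A simple current extension}

In this Section and the next, $U=L_{\widehat D_4}(8,0)$. It has central charge $16$. Let $Q\subset P$ be the root and weight lattices of $D_4$ in the usual coordinates, let $\theta=(1,1,0,0)$ be the highest root, and put
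$$\varpi_v=(1,0,0,0),\qquad \varpi_s=\tfrac12(1,1,1,1),\qquad \varpi_c=\tfrac12(1,1,1,-1).$$
The indices $i,j$ now range over $\{v,s,c\}$.

\medskip
The modules $U$ and $U(8\varpi_i)$ form a group $Z\cong\ZZ_2^2$ of simple currents, and $h_{8\varpi_i}=4$. Their sum
$$E=U\oplus U(8\varpi_v)\oplus U(8\varpi_s)\oplus U(8\varpi_c)$$
is a strongly regular VOA. The VOA structure is unique \cite{DM}, so the group $S_3$ of diagram automorphisms lifts, element by element, to automorphisms of $E$. The dual group $\widehat Z$ also acts on $E$, fixing $U$. The category $\Rep E$ is completely anisotropic by \cite[Theorem 6.2]{RRW}, where it is called $\mathcal D_4$.

\medskip
By the theory of simple current extensions \cite{Y}, each simple $E$-module lies over one $Z$-orbit of level $8$ highest weights in $Q$. Over a free orbit there is exactly one simple module, the induced one. Over an orbit with stabilizer of order $2$ there are exactly two, and $\widehat Z$ interchanges them.

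A level $8$ weight $\lambda$ is determined by its labels $(a_0,a_v,a_s,a_c)$ at the four outer nodes of the affine Dynkin diagram. It lies in $Q$ exactly when these labels have the same parity. The group $Z$ permutes them as the Klein four-group, and
$$h_\lambda=\frac{|\lambda+\rho|^2-14}{28}=\frac{(a_0+1)^2+\sum_i(a_i+1)^2}{56}+\frac{5-a_0}2 .$$
Call the multiset of the four labels the \emph{type} of an $E$-module. Its conformal weight is found by taking $a_0$ to be the largest label. Table \ref{Ttypes} lists all types.

\begin{table}[ht]
\caption{Conformal weights of the simple $E$-modules}\label{Ttypes}
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
type&8000&6000&6200&5111&4000&4200&4220&4400\\
$h$&0&3/7&4/7&6/7&1&8/7&9/7&10/7\\ \hline\hline
type&3111&3311&2000&2200&2220&2222&1111&0000\\
$h$&3/2&12/7&12/7&13/7&2&15/7&16/7&18/7\\ \hline
\end{tabular}
\end{center}
\end{table}

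\begin{dfn}
A simple $E$-module of conformal weight $h$ is a \emph{point} if $h\equiv3/7$, and a \emph{line} if $h\equiv4/7\pmod\ZZ$.
\end{dfn}

There are seven points: the module $p_0$ over $\theta$ (type 6000), and two modules $p_i^\pm$ over each $4\varpi_i$ (type 4400). The lines are the three modules $l_i$ over $2\varpi_i$ (type 6200) and the modules over $4\theta$ (type 0000). The modules $p_0$ and $l_i$ are self-dual, because all $U$-modules are.

\medskip
All quantum dimensions in $\Rep E$ are positive. Hence a braided autoequivalence preserves twists, and a braid-reversing one inverts them. The former permutes the points and permutes the lines, while the latter exchanges points with lines.

\subsection{Level-rank duality}

We need level-rank duality in the following form.

\begin{lem}\label{lemphi}
There is a braid-reversing autoequivalence $\phi$ of $\Rep E$ with $\phi(p_0)=l_v$ and $\phi(l_v)=p_0$.
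\end{lem}

\begin{proof}
Let $e_{ab}$ $(1\leq a\leq4,\ 1\leq b\leq8)$ be an orthonormal basis, and let $\Lambda$ be the even unimodular lattice generated by $D_{32}$ and $\frac12\sum e_{ab}$. Identify $(V_\Lambda)_1$ with $\so(\CC^8\otimes\CC^8)$. The two copies of $\so_8$ generate copies $U',U''$ of $U$, and $U'\otimes U''\subset V_\Lambda$ is the standard conformal embedding. We may arrange that the Cartan subalgebra $\ft$ of the first $\so_8$ consists of the vectors $\hat x=\sum_{a,b}x_ae_{ab}$.

The commutant of $\langle\ft\rangle$ is $V_{\Lambda\cap\ft^\perp}$, and it contains $U''$. Each $\hat\varpi_i$ lies in $\Lambda\cap\ft$, so the state $e^{\hat\varpi_i}$ commutes with $U''$. It has conformal weight $4$ and $\ft$-weight $8\varpi_i$. Now a nonzero state of conformal weight $n$ and $\ft$-weight $\mu$ satisfies $|\mu|^2\leq16n$. Since $|8\varpi_i+\alpha|^2>64$ for every positive root $\alpha$, and $|8\varpi_i-\theta|^2=50>48$, the state $e^{\hat\varpi_i}$ is a highest weight vector for $U'$.

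So the commutant of $U''$ contains $U'$ and its three nontrivial simple currents, and therefore contains a copy of $E$. By complete anisotropy it equals $E$. The flip of $\CC^8\otimes\CC^8$ has determinant $(-1)^{28}=1$. It thus induces an inner automorphism of $V_\Lambda$ exchanging $U'$ and $U''$, so the commutant of $U'$ is also a copy of $E$.

By Proposition \ref{glue}, $V_\Lambda=V(\phi)$ for some $\phi$. Finally,
$$\textstyle\bigwedge^2(\CC^8\otimes\CC^8)=\bigl(\bigwedge^2\CC^8\otimes S^2\CC^8\bigr)\oplus\bigl(S^2\CC^8\otimes\bigwedge^2\CC^8\bigr)$$
contains the highest weights $(\theta,2\varpi_v)$ and $(2\varpi_v,\theta)$. This gives the two values of $\phi$.
\end{proof}

In particular there are seven lines.

\subsection{A Fano plane}

Let $\Gamma$ be the group of permutations of the fourteen points and lines induced by braided and braid-reversing autoequivalences. The braided ones form a normal subgroup $\Gamma^+$ of index $2$. We say that a point $p$ \emph{lies on} a line $l$, and write $p\in l$, if $l$ is a summand of $p\boxtimes p$.

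\begin{prop}\label{Fano}
The group $\Gamma^+$ is transitive on points and on lines, and all of $\Gamma$ preserves incidence. The points and lines form a projective plane of order $2$, in which the lines through $p_0$ are $l_i=\{p_0,p_i^+,p_i^-\}$.
\end{prop}

\begin{proof}
\underline{Step 1}: Transitivity. The automorphisms of $E$ coming from $\widehat Z$ and $S_3$ fix $p_0$ and permute the other six points transitively. Suppose that $\Gamma^+$ fixes $p_0$. Being normal in $\Gamma$, it then fixes $\phi(p_0)=l_v$. But triality moves $l_v$. Hence $\Gamma^+$ is doubly transitive on points. Conjugating by $\phi$ shows that it is transitive on lines.

\medskip\noindent
\underline{Step 2}: Incidence. The constituents of the tensor square of the adjoint representation of $D_4$ have highest weights
$$0,\quad \theta,\quad 2\theta,\quad \varpi_v+\varpi_s+\varpi_c,\quad 2\varpi_v,\quad 2\varpi_s,\quad 2\varpi_c .$$
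At level $8$ there is no truncation, so this is also the decomposition of $U(\theta)\boxtimes U(\theta)$. Induction to $E$ is a tensor functor, so the lines through $p_0$ are exactly $l_v,l_s,l_c$.

Clearly $\Gamma^+$ preserves incidence. By Step 1 and triality there are $21$ incident pairs $\{p,l\}$, and they form the $\Gamma^+$-orbit of $\{p_0,l_v\}$. Since $\phi$ fixes this unordered pair and normalizes $\Gamma^+$, it preserves the orbit.

\medskip\noindent
\underline{Step 3}: The plane. Each line has $21/7=3$ points. By double transitivity, each pair of points lies on $7\cdot3/\binom72=1$ line. So we have a projective plane of order $2$.

The group $\widehat Z$ fixes $l_i$, so the two points of $l_i$ other than $p_0$ form a $\widehat Z$-orbit $\{p_j^+,p_j^-\}$. The diagram automorphism that fixes $i$ and exchanges the other two indices preserves $l_i$. Therefore $j=i$.
\end{proof}

By transitivity, all points and lines are self-dual.

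\begin{thm}\label{thmD4}
There is a holomorphic VOA $V$ with $c=32$ and root system $D_{4,8}^2$. All of its weights lie in $Q\oplus Q$, and it contains the $U\otimes U$-modules
\begin{align*}
&U(2\varpi_i)\otimes U(4\varpi_i),\quad U(4\varpi_i)\otimes U(2\varpi_i)\quad(i=v,s,c)&&\text{of conformal weight }2,\\
&U(\theta)\otimes U(4\theta),\quad U(4\theta)\otimes U(\theta)&&\text{of conformal weight }3.
\end{align*}
\end{thm}

\begin{proof}
By Proposition \ref{Fano} there is a braid-reversing $\psi$ such that the line $\psi(p_0)$ does not pass through $p_0$. Applying $\psi^{-1}$ shows that $\psi^{-1}(p_0)$ does not pass through $p_0$ either. So both lines lie over $4\theta$.

The three points of $\psi(p_0)$ are the $\psi(l_i)$, and exactly one of them lies on each $l_j$. After composing $\psi$ with a diagram automorphism, which fixes $p_0$, we may assume that $\psi(l_i)\in l_i$ for all $i$. Applying $\psi^{-1}$ gives $\psi^{-1}(l_i)\in l_i$. Neither point is $p_0$, so both lie in $\{p_i^+,p_i^-\}$.

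It follows that $V=V(\psi)$ contains the listed modules. Their conformal weights are $\frac47+\frac{10}7$ and $\frac37+\frac{18}7$. By Table \ref{Ttypes}, a summand $X^*\otimes\psi(X)$ with $X\neq E$ meets $V_1$ only if $\{X,\psi(X)\}=\{p_0,l_i\}$ for some $i$. Our choice of $\psi$ excludes this, so $V_1=(E\otimes E)_1=(U\otimes U)_1$.
\end{proof}

\section{The root systems $C_{4,4}^2$ and $F_{4,4}^2$}\label{SCF}

\subsection{Coset modules of small weight}

We apply Proposition \ref{coset} to the VOA $V$ of Theorem \ref{thmD4}. The set of $\fh$-weights of $V$ is the lattice $L^*$. It contains the roots and lies in $Q\oplus Q$. As the level is $8$, we get
$$L^*=Q\oplus Q,\qquad q(\beta)=|\beta|^2/16,\qquad L=8P\oplus8P .$$
Here $q(\beta)$ is the conformal weight of $e^\beta$, and its reduction mod $\ZZ$ is the discriminant form.

The weights of $W(\gamma)$ are congruent to $-q(\gamma)$ mod $\ZZ$. They are nonnegative, because the coset Virasoro algebra acts unitarily on each integrable $U\otimes U$-module. So every $V^{(g)}$ in \eqref{Vg} is holomorphic with $c=32$.

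\begin{dfn}
A class $\gamma\in L^*/L$ is \emph{light} if $W(\gamma)$ has conformal weight less than $1$.
\end{dfn}

Two observations follow directly from the decompositions of $V$ and $V^{(g)}$.
\begin{enumerate}
\item[(L1)] If $\beta$ is an $\fh$-weight of $V_n$ and $n-q(\beta)<1$, then $\beta+L$ is light.
\item[(L2)] If $0<q(\beta)<1$, then $\beta$ is a root of $V^{(g)}_1$ if and only if $g(\beta+L)$ is light.
\end{enumerate}

Let $\Omega_i$ be the Weyl orbit of $\varpi_i$, that is, the set of eight unit vectors in $\varpi_i+Q$. The four classes of $(\varpi_i+Q)/2P$ are represented by elements of $\Omega_i$. The three nonzero classes of $Q/2P$ are represented by roots.

\begin{lem}\label{light}
The following statements hold, and they remain true when the two coordinates are exchanged.
\begin{enumerate}
\item[(a)] $(\alpha,4y)$ is light for every root $\alpha$ of $D_4$ and every $y\in P$.
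\item[(b)] $(2\varpi_i,4y)$ is light for every $y\in\varpi_i+Q$.
\item[(c)] $(2\varpi_i,0)$ is not light.
\end{enumerate}
\end{lem}

\begin{proof}
Only $y$ mod $2P$ matters. In (a) we may therefore assume that $y=0$, or $y\in\Omega_i$, or $y$ is a root. If $y=0$, then $(\alpha,0)$ is a weight of $V_1$, with $q=\frac18$. If $y\in\Omega_i$, then $(\alpha,4y)$ is a weight of the top level of $U(2\varpi_i)\otimes U(4\varpi_i)$, hence of $V_2$, with $q=\frac98$. If $y$ is a root, then it is a weight of the top level of $U(\theta)\otimes U(4\theta)$, hence of $V_3$, with $q=\frac{17}8$. In each case $n-q=\frac78$, and (L1) applies.

In (b) we may take $y\in\Omega_i$. Then $(2\varpi_i,4y)$ is a weight of $V_2$ with $q=\frac54$, and (L1) applies again. Part (c) follows from (L2) with $g=1$, since $(2\varpi_i,0)$ is not a root of $V_1$. The last assertion holds because the conclusion of Theorem \ref{thmD4} is symmetric in the two factors.
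\end{proof}

\subsection{Two isometries}

Let $f:Q\to P$ be a homomorphism. Define $f^*:Q\to P$ by $(f\mu,\nu)=(\mu,f^*\nu)$, and set
$$g_f(\mu,\nu)=(\mu+4f^*\nu,\ \nu+4f\mu).$$
Since $2P\subset Q$, this map preserves $L^*$ and $L$. All norms in $P$ are integers, so
$$q(g_f(\mu,\nu))-q(\mu,\nu)=(f\mu,\nu)+|f\mu|^2+|f^*\nu|^2\in\ZZ .$$
Thus $g_f$ preserves the nondegenerate form on $L^*/L$, and so it is an isometry. We abbreviate $V^{(g_f)}$ to $V^f$.

\begin{lem}\label{roots}
The Lie algebra $V^f_1$ has two simple ideals and no radical. The roots of each ideal lie in one copy of $Q$ and form a set
$$D_4\cup\bigcup_{i\in I}2\Omega_i\qquad\text{with }|I|=0,\ 1\text{ or }3 .$$
The ideal has type $D_{4,8}$, $C_{4,4}$ or $F_{4,4}$ respectively.
\end{lem}

\begin{proof}
Because $W_1=0$, the zero weight space of the reductive Lie algebra $V_1^f$ is $\fh$. So its roots form a root system $R\subset Q\oplus Q$ with respect to the given inner product.

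By (L2) and Lemma \ref{light}(a), $R$ contains all $48$ vectors of norm $2$. Hence $V_1^f$ is semisimple. Every $\beta\in R$ is non-orthogonal to one of these vectors. It therefore lies in a component of rank at least $4$ whose shortest roots have norm $2$, and so $|\beta|^2\in\{2,4\}$.

Suppose that $|\beta|^2=4$. Then $(\alpha,\beta)$ is even for every $\alpha$ of norm $2$, so $\beta\in2P\oplus2P$. Thus $\beta$ is $(2x,0)$ or $(0,2x)$ for a unit vector $x\in P$. Invariance under the Weyl group of $D_4^2$ now gives the stated form of $R$.

The reflection in $2\varpi_i$ exchanges the two sets $\Omega_j$ with $j\neq i$, so $|I|\neq2$. The other values of $|I|$ give $D_4$, $C_4$ and $F_4$. Finally, a long root at level $k$ has $q=1/k$, which determines the levels.
\end{proof}

\begin{thm}\label{thmCF}
There are holomorphic VOAs with $c=32$ and root systems $F_{4,4}^2$ and $C_{4,4}^2$.
\end{thm}

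\begin{proof}
By (L2) and Lemma \ref{light}, the vector $(2\varpi_i,0)$ is a root of $V_1^f$ if $f(2\varpi_i)\in\varpi_i+Q$, and it is not a root if $f(2\varpi_i)\in2P$. The same holds for $(0,2\varpi_i)$ with $f^*$ in place of $f$. Note that $(2\varpi_i,\varpi_j)$ equals $2$ for $i=j$ and $1$ otherwise.

First take
$$f(\mu)=\sum_i(\mu,\varpi_i)\varpi_i .$$
Then $f^*=f$ and $f(2\varpi_v)=2\varpi_v+\varpi_s+\varpi_c\in\varpi_v+Q$, and likewise for $s$ and $c$. So $|I|=3$ for both ideals, and $V^f$ has root system $F_{4,4}^2$.

Next take
$$f(\mu)=(\mu,\varpi_s)\varpi_v,\qquad\text{so that}\qquad f^*(\nu)=(\nu,\varpi_v)\varpi_s .$$
Then $f(2\varpi_v)=\varpi_v$ and $f(2\varpi_s)=2\varpi_v$. For the first ideal, $I$ therefore contains $v$ but not $s$, and Lemma \ref{roots} gives $I=\{v\}$. In the same way $I=\{s\}$ for the second ideal. So $V^f$ has root system $C_{4,4}^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corF4}]
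The category $\cC(F_{4,4})$ has no nontrivial simple currents, and by \cite[Table 1.1]{G2} it has no exceptional \'etale algebra. So it is completely anisotropic, and its Witt class is nontrivial. For the same reason, the two affine factors in a holomorphic VOA of type $F_{4,4}^2$ are each other's commutants. Proposition \ref{glue} gives the equivalence, and (W1) gives $[\cC(F_{4,4})]^2=1$.
\end{proof}

\section{Arithmetic tests}\label{Stests}

In this Section we suppose that $V=\bigoplus m_\lambda U(\lambda)$ realizes a balanced root system $\Phi$. Since $V_1=(U_\Phi)_1$, we have
\begin{equation}\label{gap}
m_\lambda\neq0,\ \lambda\neq0\quad\Longrightarrow\quad h_\lambda\in\{2,3,4,\dots\}.
\end{equation}
We derive a contradiction for each $\Phi$ in the Appendix.

\subsection{The Galois tests}

Let $N$ be the number of positive roots of $\Phi$. Let $P_i$ and $Q_i^\vee$ be the weight and coroot lattices of $\mathfrak g_i$, and put $\Delta=\prod_i\kappa_i^{\ell_i}[P_i:Q_i^\vee]$. For a weight $\mu=(\mu_i)$ write $\mu/\kappa=(\mu_i/\kappa_i)$. The Kac--Peterson formulas \cite[Chapter 13]{Kac} give $S_{0\mu}>0$ and
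\begin{equation}\label{KP}
S_{00}=\Delta^{-1/2}\prod_{\alpha>0}2\sin\pi(\rho/\kappa,\alpha),\qquad
\frac{S_{\lambda\mu}}{S_{0\mu}}=\ch_\lambda\bigl(e^{-2\pi i(\mu+\rho)/\kappa}\bigr),
\end{equation}
where $\ch_\lambda$ is the finite-dimensional character.

For a prime $t\nmid6\Delta$ define, using the Legendre symbol,
$$n_t=\sum_{\alpha>0}\lfloor t(\rho/\kappa,\alpha)\rfloor,\qquad \epsilon_t(\Phi)=(-1)^{n_t}\left(\frac{(-1)^N\Delta}{t}\right).$$
The sign $\epsilon_t$ is multiplicative over simple components. It is the signature of \cite{NRWZ}, and the next Lemma is a case of the Galois symmetry of \cite{CG}.

\begin{lem}\label{Galois}
Let $t\nmid6\Delta$ be a prime.
\begin{enumerate}
\item[(a)] $\epsilon_t(\Phi)=1$.
\item[(b)] If $t(h_i^\vee-1)<\kappa_i$ for all $i$, then $U((t-1)\rho)$ occurs in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be the automorphism of $\QQ(e^{2\pi i/24\Delta})$ that raises roots of unity to the $t$-th power. From \eqref{KP},
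$$\sigma(S_{00})=\left(\frac{(-1)^N\Delta}{t}\right)\Delta^{-1/2}\prod_{\alpha>0}2\sin\pi(t\rho/\kappa,\alpha).$$
This number is nonzero, and its sign is $\epsilon_t(\Phi)$. In particular $t\rho/\kappa$ lies on no wall of the affine Weyl group. It is therefore conjugate to $(\mu+\rho)/\kappa$ for an integrable highest weight $\mu$, and $\sigma(S_{\lambda0}/S_{00})=S_{\lambda\mu}/S_{0\mu}$ for all $\lambda$. Using \eqref{Sinv} twice,
$$\frac1{\sigma(S_{00})}=\sigma\Bigl(\sum_\lambda m_\lambda\frac{S_{\lambda0}}{S_{00}}\Bigr)=\sum_\lambda m_\lambda\frac{S_{\lambda\mu}}{S_{0\mu}}=\frac{m_\mu}{S_{0\mu}} .$$
Hence $m_\mu>0$ and $\sigma(S_{00})>0$. This proves (a). In the situation of (b) we have $\mu+\rho=t\rho$.
\end{proof}

\begin{prop}\label{propwt}
The $13$ root systems marked ``wt'' in the Appendix are not realized.
\end{prop}

\begin{proof}
These have $d=33$ and $\kappa_i=33h_i^\vee$, or $d=34$ and $\kappa_i=17h_i^\vee$. All components have $h_i^\vee\leq4$, and $5\nmid\Delta$. By Lemma \ref{Galois}(b), $U(4\rho)$ occurs in $V$. The formula $|\rho_i|^2=h_i^\vee d_i/12$ gives
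$$h_{4\rho}=\sum_i\frac{24|\rho_i|^2}{2\kappa_i}=\sum_i\frac{h_i^\vee d_i}{\kappa_i}=d-32 .$$
For $d=33$ this contradicts \eqref{gap}. For $d=34$ the top level of $U(4\rho)$ lies in $V_2$ and has dimension $5^N$. As $N\geq d/3$, this is at least $5^{12}$. But $\dim V_2=147936$.
\end{proof}

\begin{prop}\label{propsgn}
The $20$ root systems marked ``sgn $t$'' in the Appendix are not realized.
\end{prop}

\begin{proof}
Table \ref{Tsgn} is computed from the standard data in Table \ref{Tdata}. In it, $\delta$ is the squarefree part of $(-1)^N\Delta$. Multiplying the signs of the components gives $\epsilon_t(\Phi)=-1$ for the prime $t$ named in the Appendix. This contradicts Lemma \ref{Galois}(a).
\end{proof}

\begin{table}[ht]
\caption{Root data (exponents denote multiplicities)}\label{Tdata}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|}\hline
&$[P:Q^\vee]$&$(\rho,\alpha)$ for $\alpha>0$\\ \hline
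$A_\ell$&$\ell+1$&$1^{\ell},\,2^{\ell-1},\dots,\ell$\\
$B_2$&4&$\frac12,\,1,\,\frac32,\,2$\\
$B_3$&4&$\frac12,\,1,\,1,\,\frac32,\,2,\,2,\,\frac52,\,3,\,4$\\
$C_3$&8&$\frac12,\,\frac12,\,1,\,1,\,\frac32,\,2,\,2,\,\frac52,\,3$\\
$G_2$&3&$\frac13,\,1,\,\frac43,\,\frac53,\,2,\,3$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Signs of simple components}\label{Tsgn}
\begin{center}
\begin{tabular}{|c|c|l|r|r|c|c|}\hline
$d$&$t$&component&$\kappa$&$\delta$&$n_t$&$\epsilon_t$\\ \hline\hline
33&7&$A_{1,64}$&66&$-33$&0&$+$\\
&&$A_{4,160}$&165&5&0&$-$\\
&&$B_{3,160}$&165&$-165$&0&$-$\\ \hline
35&19&$A_{5,64}$&70&$-105$&3&$-$\\ \hline
36&5, 7&$A_{1,16}$&18&$-1$&0, 0&$+,-$\\
&&$A_{2,24}$&27&$-3$&0, 0&$-,+$\\
&&$A_{3,32}$&36&1&0, 0&$+,+$\\
&&$B_{2,24}$&27&1&0, 0&$+,+$\\
&&$C_{3,32}$&36&$-2$&0, 0&$-,-$\\ \hline
40&13, 23&$A_{1,8}$&10&$-5$&1, 2&$+,+$\\
&&$A_{2,12}$&15&$-3$&1, 5&$-,+$\\
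&&$A_{3,16}$&20&5&3, 10&$+,-$\\
&&$B_{2,12}$&15&1&2, 6&$+,+$\\
&&$B_{3,20}$&25&$-1$&6, 10&$+,-$\\ \hline
48&5, 11&$A_{1,4}$&6&$-3$&0, 1&$-,+$\\
&&$A_{2,6}$&9&$-3$&1, 4&$+,-$\\
&&$A_{3,8}$&12&3&1, 4&$+,+$\\
&&$B_{2,6}$&9&1&1, 4&$-,+$\\
&&$C_{3,8}$&12&$-6$&2, 7&$+,-$\\
&&$G_{2,8}$&12&3&1, 5&$+,-$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{The Witt test}

\begin{prop}\label{propWitt}
None of the following root systems is realized:
$$A_{1,16}^{12},\quad A_{1,4}^6A_{3,8}^2,\quad A_{1,8}^6A_{2,12}G_{2,16},\quad A_{1,8}^8A_{2,12}^2,\quad A_{1,8}^{10}B_{2,12}.$$
\end{prop}

\begin{proof}
By (W1) it is enough to show that $[\cC(\Phi)]\neq1$. For the first root system this follows from (W4).

For the second, the conformal embeddings $A_{1,4}\subset A_{2,1}$ and $A_{3,8}\subset D_{10,1}$ show that $[\cC(\Phi)]$ is the class of the discriminant form of $A_2^6D_{10}^2$. Its $3$-part is $[\cC(A_{2,1})]^6$, which is nontrivial by (W3).

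The other three have the form $A_{1,8}^a\Psi$ with $a\geq6$. The conformal embeddings $A_{1,8}G_{2,1}\subset F_{4,1}$ and $F_{4,1}G_{2,1}\subset E_{8,1}$ give $[\cC(A_{1,8})]=[\cF]^{-2}$. So $[\cC(\Phi)]=1$ would imply $[\cC(\Psi)]=[\cF^{\boxtimes2a}]$. Now $\dim\cF=\sqrt5\cdot\frac{1+\sqrt5}2$. By (W2) and (W5), $5^a$ would divide $\dim\cC(\Psi)$ in the ring of algebraic integers. By \eqref{KP}, $\dim\cC(\Psi)=S_{00}^{-2}$ divides $\Delta(\Psi)$.

For $A_{2,12}$, $B_{2,12}$ and $G_{2,16}$ we have $\Delta=675$, $900$ and $1200$. As $\Psi$ has at most two components, $5^5\nmid\Delta(\Psi)$. This is a contradiction.
\end{proof}

\subsection{The code test}

\begin{prop}\label{propcode}
The root system $A_{1,1}^{12}A_{3,2}^4$ is not realized.
\end{prop}

\begin{proof}
Sorted by their class in $\ZZ_4$ (weights modulo roots), the simple modules of $A_{3,2}$ have the following conformal weights:
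$$\text{class }0:\ 0,\ \tfrac23,\ 1;\qquad \text{class }2:\ \tfrac5{12},\ \tfrac34,\ \tfrac34;\qquad \text{classes }\pm1:\ \tfrac5{16},\ \tfrac{13}{16}.$$
Its simple currents $J^y$ $(y=0,1,2,3)$ have class $2y$ and conformal weights $0,\frac34,1,\frac34$. The nontrivial simple module of $A_{1,1}$ is a simple current of conformal weight $\frac14$.

So the simple currents of $U_\Phi$, and also the classes of weights, are indexed by pairs $(x,y)\in\ZZ_2^{12}\times\ZZ_4^4$. Let $H$ be the set of simple currents occurring in $V$, and let $K$ be the set of classes of weights of $V$. Since $V$ is simple, $K$ is a subgroup. We write $\wt$ for Hamming weight.

\medskip\noindent
\underline{Step 1}: $H=K^\perp$ for the pairing $(-1)^{x\cdot x'}i^{y\cdot y'}$.

For a simple current $J$ we have $S_{\lambda J}=\chi_J(\lambda)S_{\lambda0}$, where $\chi_J(\lambda)$ is the pairing of $J$ with the class of $\lambda$ (for a suitable choice of generators). By \eqref{Sinv},
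$$m_J=\sum_\lambda\chi_J(\lambda)m_\lambda S_{\lambda0},\qquad \sum_\lambda m_\lambda S_{\lambda0}=1 .$$
So the nonnegative integer $m_J$ is an average of roots of unity. It is nonzero exactly when $\chi_J$ is trivial on $K$.

\medskip\noindent
\underline{Step 2}: For $z\in\FF_2^4$, we have $(0,2z)\in H$ if and only if $\wt z$ is even.

Let $(x,y)\in K$, and suppose that $n$ entries of $y$ are odd. Conformal weights in $V$ are integers, so $5n/16\in\frac1{12}\ZZ$. Hence $n=0$ or $4$. If $n=4$ never occurred, Step 1 would put $(0;2,0,0,0)$ in $H$. This simple current has conformal weight $1$, contrary to \eqref{gap}. So $n=4$ occurs, and the claim follows from Step 1.

\medskip\noindent
\underline{Step 3}: The image $\mathsf C\subset\FF_2^{12}\times\FF_2^4$ of $H$ under reduction mod $2$ is a doubly even self-dual code containing $u=(0;1111)$.

Let $\mathsf C'=\{(x,z):(x,2z)\in K\}$. The simple current $(x,y)$ has class $(x,2y)$, so $\mathsf C\subset\mathsf C'$. Step 2 and its proof give $|H|=8|\mathsf C|$ and $|K|=2|\mathsf C'|$. As $|H||K|=2^{20}$, we get $|\mathsf C||\mathsf C'|=2^{16}$.

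A module of class $(x,2z)$ has conformal weight congruent to $(\wt x+3\wt z)/4$ modulo $\frac13\ZZ$. Therefore
\begin{equation}\label{cong}
\wt x\equiv\wt z\pmod4\qquad\text{for all }(x,z)\in\mathsf C'.
\end{equation}
Polarizing \eqref{cong} shows that $\mathsf C'$ is self-orthogonal, so $|\mathsf C'|\leq2^8$. Hence $\mathsf C=\mathsf C'$ is self-dual. Doubling an element of $K$ with $n=4$ shows that $u\in\mathsf C$. Orthogonality to $u$ makes $\wt z$ even, and then \eqref{cong} shows that $\mathsf C$ is doubly even.

\medskip\noindent
\underline{Step 4}: The contradiction.

The doubly even self-dual codes of length $16$ are $e_8\oplus e_8$ and $d_{16}^+$ \cite{CS}. In each there are three words of weight $4$ that are disjoint from $u$ and sum to zero. In $e_8\oplus e_8$ we take them in the summand not containing $u$. In $d_{16}^+$ the words of weight $4$ are the unions of two out of eight fixed pairs, and we use three pairs disjoint from $u$.

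Write these words as $(x_r,0)$ for $r=1,2,3$, and lift them to $(x_r,2z_r)\in H$. By Step 2, $z_1+z_2+z_3$ has even weight, so some $z_r$ has even weight. By Step 2 again, $(x_r,0)\in H$. This simple current has conformal weight $4\cdot\frac14=1$, contrary to \eqref{gap}.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{propwt}, \ref{propsgn}, \ref{propWitt} and \ref{propcode} exclude $13+20+5+1=39$ root systems, namely all those in the Appendix. By Theorem \ref{AMMthm}(ii), only the eighteen listed root systems remain.

Those in (a) and (b) are realized by Theorem \ref{AMMthm}(iii), and those in (c) by Theorems \ref{thmD4} and \ref{thmCF}. The latter are balanced, since they have $d=56,72,104$ and $h^\vee/k=\frac34,\frac54,\frac94$.
\end{proof}

\clearpage
\appendix
\section{The excluded root systems}

The numbering is that of \cite[Appendix A]{AMM}. Number 361 passed all tests there, and the others are the $38$ entries with a question mark. The labels ``wt'', ``sgn $t$'', ``Witt'' and ``code'' refer to Propositions \ref{propwt}, \ref{propsgn}, \ref{propWitt} and \ref{propcode}.

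\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}[t]{|rcll|}\hline
\#&$d$&Root system&Test\\ \hline\hline
1&33&$A_{1,64}A_{3,128}^2$&wt\\
2&33&$A_{1,64}^3A_{4,160}$&sgn 7\\
4&33&$A_{1,64}^4B_{3,160}$&sgn 7\\
5&33&$A_{1,64}B_{2,96}^3$&wt\\
6&33&$A_{1,64}^4C_{3,128}$&wt\\
7&33&$A_{1,64}A_{2,96}^2G_{2,128}$&wt\\
8&33&$A_{1,64}^3B_{2,96}G_{2,128}$&wt\\
9&33&$A_{1,64}^3A_{2,96}^3$&wt\\
10&33&$A_{1,64}^6A_{3,128}$&wt\\
11&33&$A_{1,64}^5A_{2,96}B_{2,96}$&wt\\
12&33&$A_{1,64}^{11}$&wt\\ \hline
18&34&$A_{1,32}^2G_{2,64}^2$&wt\\
23&34&$A_{1,32}^4A_{2,48}G_{2,64}$&wt\\
24&34&$A_{1,32}^6A_{2,48}^2$&wt\\
25&34&$A_{1,32}^8B_{2,48}$&wt\\ \hline
26&35&$A_{5,64}$&sgn 19\\ \hline
39&36&$A_{1,16}^5C_{3,32}$&sgn 5\\
42&36&$A_{1,16}^4A_{2,24}^3$&sgn 5\\
43&36&$A_{1,16}^7A_{3,32}$&sgn 7\\
44&36&$A_{1,16}^6A_{2,24}B_{2,24}$&sgn 5\\
45&36&$A_{1,16}^{12}$&Witt\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{|rcll|}\hline
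\#&$d$&Root system&Test\\ \hline\hline
52&40&$A_{1,8}^3B_{2,12}B_{3,20}$&sgn 23\\
61&40&$A_{2,12}^5$&sgn 13\\
62&40&$A_{1,8}^3A_{2,12}^2A_{3,16}$&sgn 23\\
64&40&$A_{1,8}^5A_{3,16}B_{2,12}$&sgn 23\\
65&40&$A_{1,8}^4A_{2,12}B_{2,12}^2$&sgn 13\\
66&40&$A_{1,8}^6A_{2,12}G_{2,16}$&Witt\\
67&40&$A_{1,8}^8A_{2,12}^2$&Witt\\
68&40&$A_{1,8}^{10}B_{2,12}$&Witt\\ \hline
90&48&$A_{1,4}A_{3,8}^3$&sgn 5\\
101&48&$A_{1,4}^4A_{3,8}C_{3,8}$&sgn 11\\
105&48&$A_{2,6}^3B_{2,6}G_{2,8}$&sgn 5\\
111&48&$A_{1,4}^6A_{3,8}^2$&Witt\\
113&48&$A_{1,4}^2A_{2,6}^4B_{2,6}$&sgn 5\\
117&48&$A_{1,4}^6B_{2,6}^3$&sgn 5\\
118&48&$A_{1,4}^9C_{3,8}$&sgn 5\\
121&48&$A_{1,4}^8A_{2,6}^3$&sgn 11\\
123&48&$A_{1,4}^{10}A_{2,6}B_{2,6}$&sgn 5\\ \hline
361&96&$A_{1,1}^{12}A_{3,2}^4$&code\\ \hline
\end{tabular}
\end{center}

\end{document}
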